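\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Pca}{\mathcal{P}_{\mathrm{ca}}}
\newcommand{\hb}{h_{\mathrm{b}}}

\begin{document}

\title{Resolution Limits for Noisy Non-Adaptive 20 Questions:\\ A Short Proof and a Correction}
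\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the second-order expansion, stated by Zhou and Hero, of the best resolution of non-adaptive search with measurement-dependent noise. That theorem cannot be proved as stated. It is false for the measurement-dependent binary symmetric, erasure and Z-channels at every excess-resolution probability other than $1/2$. Its dispersion, the variance of the information density, must be replaced by the conditional variance given the noiseless answer. We give a short, self-contained proof of the corrected theorem. Achievability is a greedy choice of orbits under cyclic shifts, and the converse is a volume count followed by Jensen's inequality. We obtain the second-order term for every channel admitted by Zhou and Hero. The remainder is at most $\frac12\log n+O(1)$ in absolute value under a regularity condition, which holds for all their examples and cannot be dropped. The same proof yields the original expansion in every case where it is true.
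\end{abstract}

\section{Introduction}
In the noisy 20 questions problem~\cite{renyi,jedynak}, a player locates a target by asking whether it lies in sets of the player's choosing, and hears the answers through a noisy channel. The search is non-adaptive if the sets are fixed in advance. The noise is measurement-dependent if the channel varies with the size of the set~\cite{kaspi}.

Let $\delta^*(n,d,\eps)$ be the best resolution that $n$ non-adaptive queries guarantee, with probability at least $1-\eps$, for a target in $[0,1]^d$. The main theorem of Zhou and Hero~\cite[Theorem 3]{zhouhero} asserts that, for every $\eps\in(0,1)$,
\begin{align}
-d\log\delta^*(n,d,\eps)=nC+\sqrt{nU_\eps}\,\Phi^{-1}(\eps)+O(\log n),\label{claim}
\end{align}
with a remainder between $-\frac12\log n+O(1)$ and $\log n+O(1)$. Here $C$ and $U_\eps$ are the mean and the variance of an information density at an optimal query size. (Our $U_\eps$ is called $V_\eps$ in~\cite{zhouhero}.) Our goal is a simpler proof of this theorem. Since \eqref{claim} turns out to be false in general, we prove a corrected statement and deduce from it exactly when \eqref{claim} holds.

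\subsection{Our Contributions}
Firstly, we show that the true dispersion is the conditional variance $V_\eps\le U_\eps$ (Theorem~\ref{thm:second}). This holds for all $d$ and $\eps$, under a weaker continuity assumption than that of~\cite{zhouhero}. Our lower bound on the remainder is the one asserted there. For regular channels (Definition~\ref{def:regular}), our upper bound is $\frac12\log n+O(1)$ in place of $\log n+O(1)$.

Secondly, the proof removes most of the machinery of~\cite{zhouhero}. In the achievability part, every query has exactly the prescribed volume, so the channel is known before the code is chosen. We therefore need no random coding union bound, no typical set of codebooks, no change of measure between channels and no Lipschitz condition. In the converse part, we do not quantize the target, reduce to a channel code or invoke a coding converse. Beyond elementary inequalities and Stirling's formula, the only result we import is the Berry--Esseen theorem.

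Thirdly, we characterize the channels for which \eqref{claim} holds (Corollary~\ref{cor:status}). They include all measurement-independent channels. Unless $\eps=\frac12$, they exclude the three noisy examples of~\cite{zhouhero}.

\subsection{Comparison to Previous Work}
Kaspi, Shayevitz and Javidi~\cite{kaspi} related this problem to channel coding and found the first-order rate for binary symmetric noise. The formulation used here and the second-order question are due to Zhou and Hero~\cite{zhouhero}, whose argument is the one we compare against. They also treat the subject in a monograph~\cite{monograph}, whose proofs we have not examined. We know of no earlier correction of \eqref{claim}.

The closest correct results concern channels with cost constraints. There, constant composition codes achieve a conditional variance, as shown by Hayashi~\cite{hayashi} and by Kostina and Verd\'u~\cite{kvcost}. For binary inputs, the latter also obtain a remainder between $\pm\frac12\log n+O(1)$. A cost constraint restricts each codeword, whereas query volumes restrict only the average of each coordinate over the codebook, and they also select the channel. Thus neither half of our theorem is a special case of those results.

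Several ingredients are borrowed. The greedy construction is Feinstein's~\cite{feinstein}; see~\cite{tan} for its constant composition form. The bound \eqref{be:exp} is a version of~\cite[Lemma 47]{ppv}. Comparison with an auxiliary output measure is the idea of the meta-converse~\cite{ppv}, and volume counts replace message counts in~\cite{kvjscc,duchi}. Tomamichel and Tan~\cite{tt} reach $\frac12\log n$ for discrete memoryless channels by mixing a net of perturbed product measures; we use only two product measures. A tilted output distribution, and the split between Berry--Esseen and Chebyshev used in Lemma~\ref{lem:be}, also appear in~\cite[Section 9.2]{ea} for a different problem. What we add is the use of orbits to fix the query volumes, and the averaging over the target with a tilt that estimates the conditional variance.

\section{Problem Formulation}
\subsection*{Notation}
We fix $d\in\mathbb{N}$ and $\eps\in(0,1)$ and put $z:=\Phi^{-1}(\eps)$, where $\Phi$ is the standard Gaussian distribution function. Logarithms are natural, $\hb$ is the binary entropy function, $P_q$ is the Bernoulli distribution with $P_q(1)=q$, and $[n]:=\{1,\ldots,n\}$. The volume of a set $\calA$ is $|\calA|$. Constants may depend on the channel, $d$ and $\eps$, and on nothing else.

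\subsection{The Measurement-Dependent Channel}
A measurement-dependent channel is a family $\{W_q\}_{q\in[0,1]}$ of transition matrices from $\{0,1\}$ to a finite set $\calY$. We assume that
\begin{align}
\text{on $(0,1)$, each function $q\mapsto W_q(y|x)$ is either identically zero, or positive and continuous.}\label{assump}
\end{align}
The assumption in~\cite{zhouhero} is that
\begin{align}
\left|\log\frac{W_{q\pm\xi}(y|x)}{W_q(y|x)}\right|\le c(q)\xi\quad\text{for }0<\xi<\min\{q,1-q\},\label{lipschitz}
\end{align}
with $0/0$ read as $1$. This implies \eqref{assump}, because it makes each entry continuous with an open zero set. The third moment assumed finite in~\cite{zhouhero} is always finite, since $\calY$ is finite.

\subsection{Non-Adaptive Query Procedures}
Given measurable queries $\calA_1,\ldots,\calA_n\subseteq[0,1]^d$ and a target $\bS=\bs$, the noiseless answers are $x_i(\bs):=\one(\bs\in\calA_i)$. The responses $\bY=(Y_1,\ldots,Y_n)$ are conditionally independent, with $Y_i\sim W_{|\calA_i|}(\cdot|x_i(\bs))$.

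\begin{definition}[{\cite[Definition 4]{zhouhero}}]
\label{def:procedure}
Such queries and a decoder $g:\calY^n\to[0,1]^d$ form an $(n,d,\delta,\eps)$-procedure if $\Pr\{\|g(\bY)-\bS\|_\infty>\delta\}\le\eps$ for every probability density of $\bS$. The infimum of the $\delta$ for which one exists is $\delta^*(n,d,\eps)$.
\end{definition}

\section{Main Results}
\subsection{Achievability and Converse Bounds}
For $q\in(0,1)$, define the output distribution and the information density
\begin{align}
Q_q(y):=\sum_xP_q(x)W_q(y|x),\qquad \imath_q(x;y):=\log\frac{W_q(y|x)}{Q_q(y)},
\end{align}
with $\imath_q(x;y):=-\infty$ if $W_q(y|x)=0$. Let $D_x(q)$ and $V_x(q)$ be the mean and variance of $\imath_q(x;Y)$ for $Y\sim W_q(\cdot|x)$. The mutual information and the conditional variance are
\begin{align}
I(q):=\sum_xP_q(x)D_x(q),\qquad V(q):=\sum_xP_q(x)V_x(q).
\end{align}
The unconditional variance of $\imath_q(X;Y)$, with $X\sim P_q$, is
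\begin{align}
U(q)=V(q)+q(1-q)\big(D_1(q)-D_0(q)\big)^2.\label{totalvar}
\end{align}

Put $I(0)=I(1)=0$. Since $I\le\hb$, the function $I$ is continuous on $[0,1]$. Let $C$ be its maximum and $\Pca$ its set of maximizers. If $C=0$, almost all targets give the same law of $\bY$. Then $\frac12(1-\eps)^{1/d}\le\delta^*\le\frac12$ and \eqref{claim} is trivial, so we assume $C>0$.

Choose $a\in(0,\frac12)$ with $\hb(a)=C/2$. The interval $\calJ:=[a,1-a]$ contains every $q$ with $I(q)\ge C/2$.

\begin{theorem}
\label{thm:ach}
There are constants $K$ and $n_0$ with the following property. For every $n\ge n_0$ and every $q$ with $I(q)\ge C/2$, there is an $(n,d,\delta,\eps)$-procedure whose queries all have volume $q$ and for which
\begin{align}
-d\log\delta\ge nI(q)+z\sqrt{nV(q)}-\tfrac12\log n-K.
\end{align}
\end{theorem}
We prove Theorem~\ref{thm:ach} in Appendix~\ref{app:ach}. The idea is that, among the $n$ cyclic shifts of a binary word of weight $k$, exactly $k$ have a one in any given position. A codebook made of whole orbits therefore has known query volumes.

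For the converse, let $(\tilde I(q),\tilde V(q))$ equal $(I(q),V(q))$ if $q\in\calJ$, and $(C/2,0)$ otherwise.

\begin{theorem}
\label{thm:conv}
There is a constant $K$ such that every $(n,d,\delta,\eps)$-procedure with query volumes $q_1,\ldots,q_n$ satisfies
\begin{align}
-d\log\delta\le\sum_{i\in[n]}\tilde I(q_i)+z\bar\sigma+\tfrac12\log n+K,\qquad\text{where }\bar\sigma:=\Big(\sum_{i\in[n]}\tilde V(q_i)\Big)^{1/2}.\label{conv}
\end{align}
\end{theorem}
We prove Theorem~\ref{thm:conv} in Appendix~\ref{app:conv}. We apply the Berry--Esseen theorem with the target held fixed, when the responses are independent, and then average over the target.

\subsection{Second-Order Asymptotic Approximation}
Let $V_\eps$ be the minimum of $V$ over $\Pca$ if $\eps<\frac12$, and its maximum over $\Pca$ otherwise. The quantity $U_\eps$ in \eqref{claim} is obtained from $U$ in the same way.

\begin{definition}
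\label{def:regular}
The channel is \emph{regular} if each $q^*\in\Pca$ has a neighborhood on which $(V(q)-V(q^*))^2$ is at most a fixed multiple of $C-I(q)$.
\end{definition}
For instance, it suffices that at each maximizer $V$ be Lipschitz and $I''$ be negative. To cover irregular channels as well, we measure the gain from leaving $\Pca$ by
\begin{align}
r_n:=\max_{q\in\calJ}\Big\{z\sqrt{n/V_\eps}\,\big(V(q)-V_\eps\big)-n\big(C-I(q)\big)\Big\}\ge0,
\end{align}
with $r_n:=0$ if $V_\eps=0$.

\begin{theorem}
\label{thm:second}
For any channel satisfying \eqref{assump}, any $d\in\mathbb{N}$ and any $\eps\in(0,1)$,
\begin{align}
-\log\delta^*(n,d,\eps)=\frac1d\Big(nC+\sqrt{nV_\eps}\,\Phi^{-1}(\eps)+\theta_n\Big),
\end{align}
where the remainder has the following properties.
\begin{enumerate}
\item[(i)] $-\frac12\log n+O(1)\le\theta_n\le\frac12\log n+r_n+O(1)$, and $r_n=o(\sqrt n)$.
\item[(ii)] If the channel is regular or $\eps=\frac12$, then $r_n=O(1)$, so that $|\theta_n|\le\frac12\log n+O(1)$.
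\item[(iii)] In general, $\theta_n=O(\log n)$ if and only if $r_n=O(\log n)$.
\end{enumerate}
\end{theorem}
Appendix~\ref{app:second} derives Theorem~\ref{thm:second} from Theorems~\ref{thm:ach} and~\ref{thm:conv}. Comparing coefficients of $\sqrt n$ and using $U_\eps\ge V_\eps$ gives the following.

\begin{corollary}
\label{cor:status}
The expansion \eqref{claim} holds with an $O(\log n)$ remainder if and only if $z(U_\eps-V_\eps)=0$ and $r_n=O(\log n)$. If the channel is regular or $\eps=\frac12$, it then holds with both remainder bounds asserted in~\cite{zhouhero}. Moreover, the achievability half of \cite[Theorem 3]{zhouhero} holds for every channel when $\eps\le\frac12$, and its converse half holds for every regular channel when $\eps\ge\frac12$.
\end{corollary}

Three remarks are in order. Firstly, the first-order conclusion of~\cite{zhouhero} is correct: $-\frac1n\log\delta^*\to C/d$ for every $\eps$.

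Secondly, if $W_q=W$ does not depend on $q$, then $I'=D_1-D_0$ vanishes at the maximizer, so $U_\eps=V_\eps$ by \eqref{totalvar}. Also $V$ is smooth and $I''(q)=-\sum_{y:Q_q(y)>0}(W(y|1)-W(y|0))^2/Q_q(y)<0$, so the channel is regular. Hence \cite[Theorem 3]{zhouhero} holds in full for measurement-independent noise.

Thirdly, for $\eps\le\frac12$ a logarithmic remainder is available without regularity:
\begin{align}
\Big|-d\log\delta^*(n,d,\eps)-\max_{q\in\calJ}\big\{nI(q)+z\sqrt{nV(q)}\big\}\Big|\le\tfrac12\log n+O(1).
\end{align}
Indeed, $z\le0$ and the square root is concave, so the first two terms of \eqref{conv} total at most $\max_q\{n\tilde I(q)+z(n\tilde V(q))^{1/2}\}$. For large $n$ this maximum is attained where $I(q)>C/2$, and there Theorem~\ref{thm:ach} applies.

\subsection{Case of the Measurement-Dependent BSC, BEC and Z-Channel}
Fix $\nu\in(0,1]$. In the three examples of~\cite{zhouhero}, a query of volume $q$ has noise level $\nu q$. With that probability, the binary symmetric channel (BSC) flips the answer, the binary erasure channel (BEC) erases it, and the Z-channel turns a one into a zero.

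\begin{proposition}
\label{prop:examples}
Each of these channels is regular and has $U_\eps>V_\eps$. Hence Theorem~\ref{thm:second}(ii) applies to it, and \eqref{claim} is false for it whenever $\eps\ne\frac12$.
\end{proposition}
The proof is in Appendix~\ref{app:examples}, but the BEC gives a counterexample at once. There $I(q)=(1-\nu q)\hb(q)$ has negative derivative on $[\frac12,1)$, so every maximizer has $q^*<\frac12$. Therefore
\begin{align}
D_1(q^*)-D_0(q^*)=(1-\nu q^*)\log\frac{1-q^*}{q^*}>0,
\end{align}
and $U_\eps>V_\eps$ by \eqref{totalvar}. For $\nu=1$ one has $q^*\approx0.30$, $V_\eps\approx0.11$ and $U_\eps\approx0.19$. When $\eps<\frac12$, the procedure of Theorem~\ref{thm:ach} thus beats \eqref{claim} by a positive multiple of $\sqrt n$. This counterexample is a procedure, so it survives if one allows randomized queries or averages the error over a uniform target.

Two steps in~\cite{zhouhero} account for the discrepancy. The converse applies the Berry--Esseen theorem to $\sum_i\imath_{q_i}(X_i;Y_i)$ as though the answers $X_i=x_i(\bS)$ were independent. They need not be: in our procedure their sum takes at most two values. The achievability proof bounds the error of a random codebook for each prior, which does not give one codebook that is good for all priors. The first gap matters for $\eps<\frac12$ and the second for $\eps>\frac12$.

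\subsection{Case of a Flat Maximum}
Regularity cannot be dropped from Theorem~\ref{thm:second}(ii), even if $U_\eps=V_\eps$. Put $t=q-\frac12$ and consider the erasure channel with erasure probability
\begin{align}
\omega(q):=\max\Big\{\frac14,\ 1-\frac{(1-t^8)\log2}{2\hb(q)}\Big\},\qquad\omega(0)=\omega(1):=\frac14.
\end{align}
This function is Lipschitz with values in $[\frac14,\frac34]$, so \eqref{lipschitz} holds. We have $I(q)\le\frac12(1-t^8)\log2$, with equality near $t=0$. Thus $\Pca=\{\frac12\}$, and $U_\eps=V_\eps$ by symmetry. Since $\omega=\frac12+O(t^2)$,
\begin{align}
V(q)=\omega(1-\omega)\big(q\log^2q+(1-q)\log^2(1-q)\big)=\tfrac14\log^22+(1-\log2)t^2+O(t^4).
\end{align}
For $\eps>\frac12$, apply Theorem~\ref{thm:ach} with $t=\eta n^{-1/12}$ and a small fixed $\eta>0$. It shows that $\theta_n$ is eventually at least a positive multiple of $n^{1/3}$. The same order arises for the exotic channels of~\cite{ppv}.

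\section{Conclusion}
The dispersion of non-adaptive search with measurement-dependent noise is the conditional variance of the information density, and one Berry--Esseen lemma suffices for both directions of the proof. We have not determined the exact coefficient of $\log n$. Our converse concerns deterministic queries, as in Definition~\ref{def:procedure}. The multiple-target and adaptive results of~\cite{zhouhero} are not addressed here.

\appendices
\section{Preliminary Estimates}
By \eqref{assump} and compactness, the nonzero entries of $W_q$, $q\in\calJ$, are at least some $w_0>0$. The nonzero values of $Q_q$ are then at least $aw_0$. Put $L:=1/(aw_0)$ and $\Delta_q:=\max_y|W_q(y|1)-W_q(y|0)|$. Since $|\log u-\log v|\le|u-v|/\min\{u,v\}$,
\begin{align}
|\imath_q(x;y)|\le L\Delta_q\le L\qquad\text{whenever }q\in\calJ\text{ and }W_q(y|x)>0.\label{bounded}
\end{align}

\begin{lemma}
\label{lem:be}
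For each $B>0$ there are $b,c>0$, depending only on $B$ and $\eps$, with the following property. Let $Z$ be a finite sum of independent variables $Z_i$ with $|Z_i|\le B$, and let $Z$ have mean $\mu$ and standard deviation $\sigma\ge0$. Then
\begin{align}
\Pr\{Z\le\mu+z\sigma+b\}&\ge\eps+c/(1+\sigma),\label{be:low}\\
\Pr\{Z\ge\mu+z\sigma-b\}&\ge1-\eps+c/(1+\sigma),\label{be:up}\\
\E\big[e^{-Z}\one(Z\ge\gamma)\big]&\le be^{-\gamma}/(1+\sigma)\quad\text{for all }\gamma\in\mathbb{R}.\label{be:exp}
\end{align}
\end{lemma}
\begin{proof}
For $\sigma>0$, the Berry--Esseen theorem~\cite[Section XVI.5]{feller} gives
\begin{align}
\sup_u\big|\Pr\{Z\le\mu+u\sigma\}-\Phi(u)\big|\le\frac{6}{\sigma^3}\sum_i\E|Z_i-\E Z_i|^3\le\frac{12B}{\sigma}.\label{be}
\end{align}
Let $\sigma_0:=(12B+1)/\min_{[z,z+1]}\Phi'$. If $\sigma\ge\sigma_0$, taking $u=z+\sigma_0/\sigma$ gives $\Pr\{Z\le\mu+z\sigma+\sigma_0\}\ge\eps+1/\sigma$. If $\sigma<\sigma_0$, Chebyshev's inequality makes the left side of \eqref{be:low} at least $(1+\eps)/2$ once $b$ is large. This proves \eqref{be:low}, and \eqref{be:up} is \eqref{be:low} for $-Z$ and $1-\eps$.

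By \eqref{be}, $Z$ falls in any interval of length one with probability at most $\min\{1,(1+24B)/\sigma\}$. Summing over the intervals $[\gamma+j,\gamma+j+1)$, $j\ge0$, and enlarging $b$ gives \eqref{be:exp}.
\end{proof}

\section{Proof of the Achievability Bound (Theorem~\ref{thm:ach})}
\label{app:ach}
Fix $q$ with $I(q)\ge C/2$ and drop it from the notation. The positive constants $c_j,K_j$ and the meaning of ``large $n$'' do not depend on $q$. For $\bx\in\{0,1\}^n$, write $W_\bx(\by):=\prod_iW(y_i|x_i)$ and $\imath(\bx;\by):=\sum_i\imath(x_i;y_i)$. Let $\pi$ be the cyclic shift of coordinates, and let $\bX\sim P_q^n$.

\subsubsection{Threshold Sets}
Call a word \emph{admissible} if its weight is $k_0:=\lfloor nq\rfloor$ or $k_0+1$. If $\bx$ has weight $k$, then under $W_\bx$ the sum $\imath(\bx;\bY)$ has mean $nI+(k-nq)(D_1-D_0)$ and variance $nV+(k-nq)(V_1-V_0)$. For admissible $\bx$, by \eqref{bounded}, its mean is within $2L$ of $nI$ and its standard deviation is within $L$ of $\sqrt{nV}$. Put
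\begin{align}
v:=1+\sqrt{nV},\qquad\gamma:=nI+z\sqrt{nV}-K_1,\qquad\calF(\bx):=\{\by:\imath(\bx;\by)\ge\gamma\}.
\end{align}
If $K_1$ is large enough, \eqref{be:up} and \eqref{be:exp} give, for every admissible $\bx$,
\begin{align}
W_\bx(\calF(\bx))\ge1-\eps+\frac{c_1}{v},\qquad Q^n(\calF(\bx))\le\frac{K_2e^{-\gamma}}{v}.\label{threshold}
\end{align}

\subsubsection{Confusion within an Orbit}
Let $\calH(\bx)$ be the set of $\by$ with $W_{\pi^j\bx}(\by)\ge W_\bx(\by)$ for some $j\in[n-1]$. Put $\rho:=\sum_y\sqrt{W(y|0)W(y|1)}$, which is bounded away from $1$ on the compact set $\{I\ge C/2\}$. With $d_{\mathrm H}$ the Hamming distance and $0^0=1$,
\begin{align}
W_\bx(\calH(\bx))\le\sum_{j\in[n-1]}\sum_\by\sqrt{W_\bx(\by)W_{\pi^j\bx}(\by)}=\sum_{j\in[n-1]}\rho^{d_{\mathrm H}(\bx,\pi^j\bx)}.
\end{align}
For fixed $j$, each of the $n$ pairs of positions $(i,i+j)$ modulo $n$ overlaps at most two others, so we can select at least $n/3$ disjoint pairs. On these pairs the two bits of $\bX$ differ independently, each time with probability $2q(1-q)$. Hence
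\begin{align}
\E[W_\bX(\calH(\bX))]\le n\big(1-2q(1-q)(1-\rho)\big)^{n/3}\le ne^{-c_2n}.\label{orbit}
\end{align}

\subsubsection{Greedy Choice of Orbits}
Suppose that $N$ admissible words, forming whole orbits, have been chosen. Let $\calB$ be the union of their sets $\calF(\cdot)$. This set is shift-invariant, and $\E[W_\bX(\calB)]=Q^n(\calB)\le NK_2e^{-\gamma}/v$. By Stirling's formula, $\bX$ has each admissible weight with probability at least $c_3/\sqrt n$ for large $n$. So for either weight, by \eqref{orbit}, some word $\bx$ of that weight satisfies
\begin{align}
W_\bx\big(\calB\cup\calH(\bx)\big)\le\frac{\sqrt n}{c_3}\Big(\frac{NK_2e^{-\gamma}}{v}+ne^{-c_2n}\Big)\le\frac{c_1}{v},\label{greedy}
\end{align}
provided that $n$ is large and $N\le N_0:=c_1c_3e^\gamma/(2K_2\sqrt n)$.

Add the $n$ shifts of $\bx$, and give $\pi^j\bx$ the decoding set $\calF(\pi^j\bx)\setminus(\calB\cup\calH(\pi^j\bx))$. By \eqref{threshold}, \eqref{greedy} and symmetry, this set has probability at least $1-\eps$ under $W_{\pi^j\bx}$. It avoids the earlier decoding sets, which lie in $\calB$. The new sets are disjoint, because on the $j$-th of them $\pi^j\bx$ is strictly more likely than every other shift.

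\subsubsection{The Queries}
Let $M$ be the largest multiple of $n$ with $2M^d\le N_0$. Since $N_0$ grows exponentially, for large $n$ we have $M\ge n$ and hence $2(2M)^d>N_0$. Use the greedy step to choose $M^d$ words of each admissible weight.

Divide $[0,1]^d$ into $M^d$ cubes of side $1/M$. Cut each cube into two slabs of relative volumes $1-\alpha$ and $\alpha$, where $\alpha:=nq-k_0$. Label the first slabs bijectively by the words of weight $k_0$, and the second slabs by those of weight $k_0+1$. Let $\calA_i$ be the union of the slabs whose label has a one in position $i$. Since the labels form whole orbits,
\begin{align}
|\calA_i|=(1-\alpha)\frac{k_0}{n}+\alpha\frac{k_0+1}{n}=q.
\end{align}
A target in the slab labelled $\bx$ therefore produces responses with law exactly $W_\bx$. When $\bY$ lies in the decoding set of a label, the decoder outputs the center of the corresponding cube; otherwise it outputs any point. Every target is then located to within $\delta=1/(2M)$ with probability at least $1-\eps$. Finally, $-d\log\delta>\log(N_0/2)=\gamma-\frac12\log n+O(1)$. \hfill$\square$

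\section{Proof of the Converse Bound (Theorem~\ref{thm:conv})}
\label{app:conv}
\subsubsection{A Volume Count}
Let $\mathbb{P}_\bs$ be the law of $\bY$ given $\bS=\bs$, and let $\calD_\bs:=\{\by:\|g(\by)-\bs\|_\infty\le\delta\}$. Then $\mathbb{P}_\bs(\calD_\bs)\ge1-\eps$ for almost every $\bs$, since otherwise the uniform density on the exceptional set would violate Definition~\ref{def:procedure}. A given $\by$ lies in $\calD_\bs$ only for $\bs$ in a cube of side $2\delta$. Thus every measure $R$ on $\calY^n$ satisfies
\begin{align}
\int_{[0,1]^d}R(\calD_\bs)\,\mathrm{d}\bs\le(2\delta)^dR(\calY^n).\label{volume}
\end{align}
We construct an $R$ of bounded total mass for which the left side is large.

\subsubsection{A Product Measure}
If $q_i\in\calJ$, let $R_i:=Q_{q_i}$ and $\ell_i:=\imath_{q_i}$. Otherwise let $p$ be the endpoint of $\calJ$ nearest to $q_i$, and put $R_i:=\sum_xP_p(x)W_{q_i}(\cdot|x)$ and $\ell_i(x;y):=-\log P_p(x)$. In both cases, whenever $W_{q_i}(y|x)>0$,
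\begin{align}
R_i(y)\ge e^{-\ell_i(x;y)}W_{q_i}(y|x),\qquad|\ell_i(x;y)|\le L.\label{dominate}
\end{align}
Let $\mu_\bs$ and $\sigma_\bs^2$ be the mean and variance of $\ell_\bs:=\sum_i\ell_i(x_i(\bs);Y_i)$ under $\mathbb{P}_\bs$. Then
\begin{align}
\sigma_\bs^2=\sum_{i:q_i\in\calJ}V_{x_i(\bs)}(q_i),\qquad\int\mu_\bs\,\mathrm{d}\bs\le\sum_i\tilde I(q_i).\label{moments}
\end{align}
The inequality uses only $\int x_i(\bs)\,\mathrm{d}\bs=q_i$. An index with $q_i\in\calJ$ contributes $I(q_i)$, and any other index contributes $-\sum_xP_{q_i}(x)\log P_p(x)\le\hb(a)=C/2$.

\subsubsection{Estimating the Variance}
To replace $\sigma_\bs$ by $\bar\sigma$, we use an unbiased estimator of $\sigma_\bs^2-\bar\sigma^2$. For $q\in\calJ$ with $\Delta_q>0$, let $y_q$ attain the maximum defining $\Delta_q$, and put
\begin{align}
t_q(y):=\big(V_1(q)-V_0(q)\big)\frac{\one(y=y_q)-Q_q(y_q)}{W_q(y_q|1)-W_q(y_q|0)}.
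\end{align}
For all other $q$, put $t_q:=0$. For $q\in\calJ$, the mean of $t_q$ under $W_q(\cdot|x)$ is $(V_1(q)-V_0(q))(x-q)=V_x(q)-V(q)$, so its mean under $Q_q$ is zero. Both $V_0(q)$ and $V_1(q)$ are at most $L^2\Delta_q^2$ by \eqref{bounded}, and at most $V(q)/a$. Hence $t_q^2\le L^2\tilde V(q)/a$ for all $q$. Define
\begin{align}
T(\by):=\frac{z}{\bar\sigma}\sum_it_{q_i}(y_i),\qquad\lambda_\bs:=\frac{\bar\sigma}{\bar\sigma+\sigma_\bs},\qquad R(\by):=\big(1+e^{T(\by)}\big)\prod_iR_i(y_i).
\end{align}
(If $\bar\sigma=0$, then every $\sigma_\bs$ is zero, and we take $T:=0$ and $\lambda_\bs:=1$.) By \eqref{moments}, the mean of $\lambda_\bs T$ under $\mathbb{P}_\bs$ is exactly $z(\sigma_\bs-\bar\sigma)$.

The squared sup norms of the summands of $T$ total at most $\kappa^2$, where $\kappa:=|z|L/\sqrt a$. So $T$ has standard deviation at most $\kappa$ under each $\mathbb{P}_\bs$. Under $\prod_iR_i$ these summands are independent and centered. A centered variable $\xi$ with $|\xi|\le B$ has $\E e^\xi\le\cosh B\le e^{B^2/2}$ (Hoeffding's lemma). Therefore $R(\calY^n)\le1+e^{\kappa^2/2}$.

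\subsubsection{Averaging over the Target}
Under $\mathbb{P}_\bs$, the variable $Z:=\ell_\bs-\lambda_\bs T$ is a sum of $n$ independent terms bounded by $L+\kappa$. Its mean is $\mu_\bs-z(\sigma_\bs-\bar\sigma)$, and its standard deviation is within $\kappa$ of $\sigma_\bs\le L\sqrt n$. The terms $z\sigma_\bs$ thus cancel in \eqref{be:low}, which gives constants $K_3,c_4>0$ with
\begin{align}
\mathbb{P}_\bs\{Z\le\mu_\bs+z\bar\sigma+K_3\}\ge\eps+\frac{c_4}{\sqrt n}.
\end{align}
For almost every $\bs$, this event meets $\calD_\bs$ in a set of probability at least $c_4/\sqrt n$. By \eqref{dominate} and $1+e^T\ge e^{\lambda_\bs T}$, we have $R\ge e^{-Z}\mathbb{P}_\bs$ on the support of $\mathbb{P}_\bs$. Hence
\begin{align}
R(\calD_\bs)\ge\frac{c_4}{\sqrt n}\exp(-\mu_\bs-z\bar\sigma-K_3).
\end{align}
Integrating over $\bs$ and using \eqref{volume}, Jensen's inequality and \eqref{moments}, we obtain
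\begin{align}
(2\delta)^d\big(1+e^{\kappa^2/2}\big)\ge\frac{c_4}{\sqrt n}\exp\Big(-\sum_i\tilde I(q_i)-z\bar\sigma-K_3\Big).
\end{align}
Taking logarithms gives \eqref{conv}. \hfill$\square$

\section{Proof of Second-Order Asymptotics (Theorem~\ref{thm:second})}
\label{app:second}
The lower bound on $\theta_n$ is Theorem~\ref{thm:ach} at a point $q\in\Pca$ with $V(q)=V_\eps$.

Suppose first that $V_\eps=0$. At that point $q$, the posterior probability of $X=1$ given $Y=y$ is constant on the support of each row of $W_q$. If the two supports met, it would be constant on their union, giving $I(q)=0$. So they are disjoint, and by \eqref{assump} they are disjoint for all $q\in(0,1)$. Then $\tilde V\equiv0$, and Theorem~\ref{thm:conv} completes the proof. From now on, let $V_\eps>0$.

\subsubsection{Proof of (i)}
Put $G(q):=\max\{0,z(\tilde V(q)-V_\eps)\}$. This function is continuous on $\calJ$ and vanishes on $\Pca$. We have
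\begin{align}
z\big(\bar\sigma-\sqrt{nV_\eps}\big)=\frac{\sum_iz(\tilde V(q_i)-V_\eps)}{\bar\sigma+\sqrt{nV_\eps}}\le\frac{\sum_iG(q_i)}{\sqrt{nV_\eps}}.
\end{align}
Theorem~\ref{thm:conv} therefore gives, for large $n$,
\begin{align}
\theta_n-\tfrac12\log n-K\le\max_{q\in[0,1]}\Big\{\sqrt{n/V_\eps}\,G(q)-n\big(C-\tilde I(q)\big)\Big\}=r_n.\label{single}
\end{align}
The equality holds because $r_n\ge0$ and the terms with $q\notin\calJ$ are eventually negative. For any $\eta>0$, the gap $C-I$ is bounded away from zero on the compact set $\{q\in\calJ:G(q)\ge\eta\}$. Thus $r_n\le\eta\sqrt{n/V_\eps}$ for large $n$, and so $r_n=o(\sqrt n)$.

\subsubsection{Proof of (ii)}
If $z=0$, then $r_n=0$. Suppose that the channel is regular. For each $q^*\in\Pca$ we have $G(q)\le|z||V(q)-V(q^*)|$ on $\calJ$. Finitely many open neighborhoods as in Definition~\ref{def:regular} cover $\Pca$, and $C-I$ is bounded away from zero outside them. Hence $G^2\le K_4(C-I)$ on $\calJ$ for some $K_4>0$, and
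\begin{align}
r_n\le\max_{u\ge0}\big\{u\sqrt{n/V_\eps}-nu^2/K_4\big\}=K_4/(4V_\eps).
\end{align}

\subsubsection{Proof of (iii)}
The ``if'' part follows from (i). For the other part, fix an integer $m\ge1+\max_\calJ\sqrt{V/V_\eps}$ and let $q$ attain $r_{m^2n}$. Since $r_{m^2n}\ge0$, we have $z(V(q)-V_\eps)\ge0$ and $C-I(q)=O(n^{-1/2})$. For large $n$, Theorem~\ref{thm:ach} gives
\begin{align}
\theta_n+\tfrac12\log n+K\ge\frac{z\sqrt n\,(V(q)-V_\eps)}{\sqrt{V(q)}+\sqrt{V_\eps}}-n\big(C-I(q)\big)\ge\frac{r_{m^2n}}{m^2}.
\end{align}
So $\theta_n=O(\log n)$ implies $r_{m^2n}=O(\log n)$. By \eqref{single}, $r_n/n$ is eventually non-increasing, and hence $r_n=O(\log n)$. \hfill$\square$

\section{Calculations for the Three Examples (Proposition~\ref{prop:examples})}
\label{app:examples}
This appendix is not needed for Theorem~\ref{thm:second}. Let $J(p,\omega)$ be the mutual information for input $P_p$ and noise level $\omega$, so that $I(q)=J(q,\nu q)$. Fix $q\in\Pca$ and put $\omega=\nu q$. Since $\partial_pJ=D_1-D_0$, the equation $I'(q)=0$ reads $D_1-D_0=-\nu\,\partial_\omega J$.

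The transition matrix is affine in the noise level, so $J(q,\cdot)$ is convex. Its minimum on $[0,1]$ is zero, whereas $J(q,\omega)=C>0$. Hence $\partial_\omega J\ne0$, and $U(q)>V(q)$ by \eqref{totalvar}. As $\Pca$ is compact, $U_\eps>V_\eps$.

Since $V$ is smooth, regularity follows once we show that $I''(q)<0$.

\subsubsection{BEC}
The function $\log I=\log(1-\nu q)+\log\hb(q)$ has negative second derivative, and $I''=I\cdot(\log I)''$ where $I'=0$.

\subsubsection{Z-Channel}
Here $I=\hb(u)-q\hb(\omega)$ with $u=q(1-\omega)$. Put $m:=\log\frac{1-u}{q\omega}>0$. Then $I'=(1-2\omega)m+\log\omega$. So $I'=0$ forces $\omega<\frac12$ and, since $-\log\omega>1-2\omega$, also $m>1$. Therefore
\begin{align}
qI''=-2\omega m-\frac{q(1-2\omega)^2}{1-u}+4\omega-1<2\omega-1<0.
\end{align}

\subsubsection{BSC}
Put $\alpha:=1-2q$, $\beta:=1-2\omega=1-\nu+\nu\alpha$, and
\begin{align}
\psi(t):=\log2-\hb\Big(\frac{1-t}2\Big)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)}.
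\end{align}
Then $I=\psi(\beta)-\psi(\alpha\beta)$, which increases strictly with $|\beta|$ for fixed $|\alpha|<1$. If $\nu<1$, changing the sign of a negative $\alpha$ increases $|\beta|$. If $\nu=1$, then $I$ is even in $\alpha$. So we may assume that $0\le\alpha<1$, and then $0<\beta<1$ because $I>0$.

Let $w:=\beta+\nu\alpha$. Stationarity gives $\nu\psi'(\beta)=w\psi'(\alpha\beta)\le w\alpha\psi'(\beta)$, so $w\alpha\ge\nu$. Also $w-\alpha(1+\nu\alpha)=(1-\alpha)\beta>0$, so $w^2>\nu(1+\nu\alpha)$. Using $\psi''(t)=1/(1-t^2)$, $1-\beta=\nu(1-\alpha)$ and $1-\alpha\beta=(1-\alpha)(1+\nu\alpha)$, we conclude that
\begin{align}
\frac{\mathrm{d}^2I}{\mathrm{d}\alpha^2}=\frac1{1-\alpha}\Big(\frac{\nu}{1+\beta}-\frac{w^2}{(1+\nu\alpha)(1+\alpha\beta)}\Big)-2\nu\psi'(\alpha\beta)<0.
\end{align}
\hfill$\square$

\begin{thebibliography}{99}
\bibitem{renyi}
A.~R\'enyi, ``On a problem of information theory,'' \emph{MTA Mat. Kut. Int. Kozl. B}, vol.~6, pp. 505--516, 1961.

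\bibitem{jedynak}
B.~Jedynak, P.~I. Frazier, and R.~Sznitman, ``Twenty questions with noise: Bayes optimal policies for entropy loss,'' \emph{J. Appl. Probab.}, vol.~49, no.~1, pp. 114--136, 2012.

\bibitem{kaspi}
Y.~Kaspi, O.~Shayevitz, and T.~Javidi, ``Searching with measurement dependent noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, pp. 2690--2705, 2018.

\bibitem{zhouhero}
L.~Zhou and A.~Hero, ``Resolution limits for the noisy non-adaptive 20 questions problem,'' arXiv:1909.12954. Statements and numbering refer to this text; a later version is arXiv:2004.07231.

\bibitem{monograph}
L.~Zhou and A.~O. Hero, ``Twenty questions with random error,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~22, no.~4, pp. 394--604, 2025.

\bibitem{hayashi}
M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, pp. 4947--4966, 2009.

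\bibitem{kvcost}
V.~Kostina and S.~Verd\'u, ``Channels with cost constraints: Strong converse and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, pp. 2415--2429, 2015.

\bibitem{feinstein}
A.~Feinstein, ``A new basic theorem of information theory,'' \emph{IRE Trans. Inf. Theory}, vol.~4, no.~4, pp. 2--22, 1954.

\bibitem{tan}
V.~Y.~F. Tan, ``Asymptotic estimates in information theory with non-vanishing error probabilities,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~11, no. 1--2, pp. 1--184, 2014.

\bibitem{ppv}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp. 2307--2359, 2010.

\bibitem{kvjscc}
V.~Kostina and S.~Verd\'u, ``Lossy joint source-channel coding in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, pp. 2545--2575, 2013.

\bibitem{duchi}
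J.~C. Duchi and M.~J. Wainwright, ``Distance-based and continuum Fano inequalities with applications to statistical estimation,'' arXiv:1311.2669, 2013.

\bibitem{tt}
M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp. 7041--7051, 2013.

\bibitem{ea}
``Second-order entanglement-assisted classical capacity,'' arXiv:2612.20511, 2026.

\bibitem{feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.
\end{thebibliography}

\end{document}
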